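# Effect of chaos on the power of positivity in quantum tomography

Claude

*Autonomous unpublished manuscript*

## Abstract

Why does chaos help the tomography of a random state but hinder that of a wave packet? This reversal has been observed in simulations of continuous measurement tomography with the quantum kicked top. We prove it in the semiclassical regime, identify its cause, and bound the number of readings required. For weak kicks, a number of readings independent of the spin $j$ determines a spin coherent state among all density matrices, with infidelity $O(1/j)$. This number is of order $1/r$, where $r$ is the distance of the state from the precession axis, and the order is optimal. For kick strength $\lambda$ and $j\ge(1+\lambda)^{2N}$, all but a fraction $7N/\sqrt\lambda$ of the coherent states share their first $N$ readings exactly with an almost orthogonal mixed state. Yet as the kicks become strong, linear estimation of random states attains the largest fidelity gain that any unitary allows. The reversal comes from the positivity of the density matrix. We give a classical criterion, necessary and sufficient up to degenerate cases, for positivity to single out a coherent state.

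## I. Introduction

A chaotic map stretches small regions of phase space and folds them back over the rest. Unitary evolution preserves overlaps, so quantum traces of this process must be sought elsewhere, for instance in spectral statistics [1] or in the response to perturbations of the Hamiltonian [2]. One such trace is operational. When a state is estimated from a time series, the quality of the estimate depends on whether the driving is regular or chaotic [3].

The time series comes from the continuous weak measurement protocol of Silberfarb, Jessen and Deutsch [4], in which one observable is monitored while an ensemble evolves. A single Floquet map never produces an informationally complete record in dimension greater than two, but the reconstruction can still be accurate once the estimate is required to be positive [5]. The power of this requirement is also known from compressed sensing tomography [6]. For random states, simulations and random matrix arguments show that chaos speeds up the reconstruction [3,7]. Sahu, Sreeram and Madhok [8] found numerically, at $j=20$, that for spin coherent states chaos slows it down. They attributed this to a loss of alignment between the measured operators and the state. Later work treats perturbed dynamics and operator spreading [9–11]. To our knowledge, the reversal has remained a numerical observation, with no bound on the number of readings in either regime.

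We ask when a short record determines a coherent state, and we work with the Floquet map and the observable of Ref. [8]. For large spin the answer is geometric. The classical readings map the sphere to a surface in $\mathbb R^N$. Positivity identifies a coherent state when its point is a suitably curved peak of that surface, and fails when the point lies inside the convex hull. We show that weak kicks produce such peaks and strong kicks bury most points in the hull. We also show that the overlaps between the measured operators and the state contribute only $O(1/j)$ to the fidelity in both regimes.

Several ideas are borrowed. A gapped ground state of a combination of measured observables is known to be determined, robustly, by their expectation values [12–14]. Numerical ranges of semiclassical operators are known to converge to classical convex hulls [15,16], and the harmonic approximation at a nondegenerate extremum is well developed [17,18]. Our construction of chaotic orbits follows the anti-integrable method of Aubry and Abramovici [19,20]. The tomographic criterion and the bounds for the kicked top are new. We prove the semiclassical estimates that we need.

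Section II sets up the model and these estimates, and Section III describes the reconstruction. Section IV states and proves the results for coherent and random states. Section V discusses their scope.

## II. Background

### A. Quantum kicked top

For spin $j\ge1$ and dimension $d=2j+1$, one period of the kicked top [21] is

$$U=K_\lambda\,e^{-i\pi J_x/2},\qquad K_t=e^{-itJ_z^2/2j}.\tag{1}$$

Here $\lambda>0$ is the chaoticity parameter. The measured operators are $\mathcal O_n=U^{\dagger n}J_yU^n$, and we write $Y_n=\mathcal O_n/j$.

The classical map acts on unit vectors $v=(x,y,z)$. It is $\Phi=\tau_\lambda\circ P$, where $P(x,y,z)=(x,-z,y)$ and $\tau_t$ rotates $v$ about the $z$ axis by the angle $tz$. We regard $v_n=\Phi^n(v)=(x_n,y_n,z_n)$ as a function of $v$. Then

$$x_{n+1}+iy_{n+1}=(x_n-iz_n)\,e^{i\lambda y_n},\qquad z_{n+1}=y_n.\tag{2}$$

The map preserves the normalized area $\mu$ and commutes with $R(x,y,z)=(x,-y,-z)$.

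### B. Spin coherent states

The coherent state $|v\rangle$ is the eigenvector of $v\cdot\mathbf J$ with eigenvalue $j$ [22]. Two such states satisfy

$$|\langle p|q\rangle|^2=\left(1-\tfrac14|p-q|^2\right)^{2j}\le e^{-j|p-q|^2/2}.\tag{3}$$

Their expectation values follow the classical orbit for a time that grows with $j$.

**Lemma 1.** *For all $v$ and $n\ge0$,*

$$\big|\langle v|Y_n|v\rangle-y_n(v)\big|\le\tfrac32(1+\lambda)^nj^{-1/2}.$$

*Proof.* Put $X_a=J_a/j$, $X_\pm=X_x\pm iX_y$ and $v_\pm=x\pm iy$. For a unit vector $\psi$, define

$$D(\psi,v)^2=\sum_a\|(X_a-v_a)\psi\|^2=\|(X_z-z)\psi\|^2+\tfrac12\sum_\pm\|(X_\pm-v_\pm)\psi\|^2 .$$

Then $D(|v\rangle,v)=j^{-1/2}$, and $D$ is unchanged when $\psi$ and $v$ are rotated together. The kick fixes $X_z$ and gives $K_\lambda^\dagger X_\pm K_\lambda=e^{\pm i\lambda X_z-i\lambda/2j}X_\pm$. Therefore

$$\|(K_\lambda^\dagger X_\pm K_\lambda-v_\pm e^{\pm i\lambda z})\psi\|\le\|(X_\pm-v_\pm)\psi\|+\lambda D+\lambda/2j .$$

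By Minkowski's inequality, $D_n=D(U^n|v\rangle,v_n)$ obeys $D_{n+1}\le(1+\lambda)D_n+\lambda/2j$. Thus $D_n\le(1+\lambda)^n(j^{-1/2}+1/2j)$, and $D_n$ bounds the error in question. ∎

### C. Operators in phase space

A function $g$ on the sphere defines the operator

$$T(g)=d\int g(v)\,|v\rangle\langle v|\,d\mu(v).$$

The map $T$ is positive and covariant under rotations, with $T(1)=I$ and $\|T(g)\|\le\sup|g|$. For real $g$, the Cauchy–Schwarz inequality gives $\|T(g)\psi\|^2\le\langle\psi|T(g^2)|\psi\rangle$.

Fix a point $p$ and put $w(v)=1-p\cdot v=|v-p|^2/2$. Let $|k\rangle$ be the eigenvector of $p\cdot\mathbf J$ with eigenvalue $j-k$, so that $|0\rangle=|p\rangle$. With $t=w/2$, which is uniformly distributed under $\mu$,

$$|\langle v|k\rangle|^2=\binom{2j}{k}t^k(1-t)^{2j-k}.\tag{4}$$

Functions of $w$ therefore give diagonal operators, whose eigenvalues are averages over beta distributions. These distributions increase stochastically with $k$, so a nondecreasing function of $w$ has nondecreasing eigenvalues. For fixed $k$ and $s>0$,

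$$T(w)|k\rangle=\frac{k+1}{j+1}|k\rangle,\qquad\langle k|T(w^s)|k\rangle=O(j^{-s}).\tag{5}$$

In particular, for fixed $k$,

$$|e|\le C\big(w^{3/2}+w^{1/2}/j\big)\quad\Longrightarrow\quad\|T(e)|k\rangle\|=O(j^{-3/2}).\tag{6}$$

Constants denoted by $C$ never depend on $j$. We also need a form of Egorov's theorem.

**Lemma 2.** *For fixed $\lambda$ and $n$ there is a smooth real function $u_n$, independent of $j$, such that $Y_n=T(y_n+u_n/j)+O(j^{-2})$ in operator norm.*

*Proof.* Let $\nabla$ be the gradient on the sphere and $\partial_\varphi$ the generator of rotations about $z$. We have

$$\{J_z,|v\rangle\langle v|\}=2jz\,|v\rangle\langle v|+\nabla z\cdot\nabla|v\rangle\langle v| .$$

This is immediate for spin $1/2$ and follows for spin $j$ by taking tensor powers. Integration by parts gives

$$\{J_z,T(g)\}=T\big(2(j+1)zg-\nabla z\cdot\nabla g\big).$$

Taking $g=1$ and rotating shows that $Y_0=T(y+y/j)$. Covariance gives $i[J_z,T(g)]=T(\partial_\varphi g)$. Combining the two identities,

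$$i\big[J_z^2/2j,\,T(g)\big]=T\big(z\partial_\varphi g+\mathcal Lg/j\big),\qquad\mathcal L=\big(z-\tfrac12\nabla z\cdot\nabla\big)\partial_\varphi .$$

Given smooth $g$ and $u$, set

$$g_t=g\circ\tau_t,\qquad u_t=u\circ\tau_t+\int_0^t(\mathcal Lg_s)\circ\tau_{t-s}\,ds .$$

Then $A_t=T(g_t+u_t/j)$ satisfies $\dot A_t=i[J_z^2/2j,A_t]-j^{-2}T(\mathcal Lu_t)$. Hence $K_\lambda^\dagger A_0K_\lambda=A_\lambda+O(j^{-2})$. The rotation in Eq. (1) acts exactly by composition with $P$, and induction on $n$ finishes the proof. ∎

## III. Continuous measurement tomography

We use the standard model with negligible backaction [4,8]. From $N$ readings on an ensemble prepared in $\rho_0$, one obtains

$$\mathbf M=\mathbf m(\rho_0)+\mathbf W,\qquad m_n(\rho)=\operatorname{Tr}(\mathcal O_n\rho),\quad0\le n<N.\tag{7}$$

The noise $\mathbf W$ has independent centered Gaussian entries of variance $\sigma^2$. We abbreviate $\mathbf m(|p\rangle\langle p|)$ to $\mathbf m(p)$.

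The estimate $\bar\rho$ is any density matrix that minimizes $|\mathbf M-\mathbf m(\rho)|$. This is the positivity-constrained least-squares estimator of Ref. [8]. It assumes neither that the state is pure nor that it is coherent. Projection onto a convex set does not increase distances, so

$$|\mathbf m(\bar\rho)-\mathbf m(\rho_0)|\le|\mathbf W|.\tag{8}$$

The fidelity that a noiseless record guarantees for a coherent state is

$$\mathcal F_j(p)=\min\{\langle p|\rho|p\rangle:\ \rho\ge0,\ \operatorname{Tr}\rho=1,\ \mathbf m(\rho)=\mathbf m(p)\}.\tag{9}$$

We say that $p$ is *reconstructed* if $\mathcal F_j(p)\to1$ as $j\to\infty$ with $\lambda$ and $N$ fixed.

For random states we use linear estimation. Let

$$\Gamma_{nm}=\operatorname{Tr}(\mathcal O_n\mathcal O_m),\qquad G=\Gamma/\operatorname{Tr}J_y^2 .$$

The nonzero eigenvalues of $\Gamma/\sigma^2$ are those of the Fisher information matrix. A Haar random pure state satisfies $\mathbb E[\operatorname{Tr}(A\rho_0)\operatorname{Tr}(B\rho_0)]=\kappa\operatorname{Tr}(AB)$ for traceless $A,B$, where $\kappa=1/d(d+1)$. The linear estimate of least mean squared error is then

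$$\rho_{\rm lin}=I/d+\kappa\sum_n\big[(\kappa\Gamma+\sigma^2)^{-1}\mathbf M\big]_n\mathcal O_n .$$

Its mean fidelity is

$$\overline{\mathcal F}_{\rm lin}=\frac1d+\kappa\,\mathcal G,\qquad\mathcal G=\operatorname{Tr}\frac{\nu G}{1+\nu G},\tag{10}$$

where $\nu=\kappa\operatorname{Tr}J_y^2/\sigma^2$ is the signal-to-noise ratio of one reading. We call $\mathcal G$ the gain.

## IV. Quantum chaos and tomography: spin coherent states vs. random states

We first state the contrast and then explain it. For weak kicks, the number of readings needed for a coherent state depends on its position but not on the dimension.

**Theorem 1 (weak kicks).** *Let $N$ be even, and let $p=(\xi,r\cos\phi_0,r\sin\phi_0)$ with $r=\sqrt{1-\xi^2}>0$. There is $\lambda_0(p,N)>0$ such that the following hold for $0<\lambda<\lambda_0$.*

*(a) If $N\ge8\lceil2/r\rceil$, and in particular if $N\ge24/r$, then $p$ is reconstructed. For all $j$ and every realization of the noise, the estimate of $|p\rangle$ satisfies*

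$$1-\langle p|\bar\rho|p\rangle\le C\left(1/j+|\mathbf W|\right),\qquad C=C(p,N,\lambda).$$

*(b) If $N<2/r$, then $\limsup_j\mathcal F_j(p)<1$.*

*(c) For $N=6$, the conclusion of (a) holds if $\xi^2<1/3$, and that of (b) holds if $\xi^2>1/3$.*

The region $r<\epsilon$ has area between $\epsilon^2/2$ and $\epsilon^2$. By Fatou's lemma, the fraction of coherent states that are not reconstructed therefore lies asymptotically between $2/N^2$ and $576/N^2$ as $\lambda\to0$. Strong kicks reverse this picture.

**Theorem 2 (strong kicks).** *Let $j\ge(1+\lambda)^{2N}$. Suppose that*

$$|x_n(p)|\ge7/\sqrt\lambda\qquad(0\le n<N).\tag{11}$$

*Then some mixture $\rho$ of coherent states satisfies $\mathbf m(\rho)=\mathbf m(p)$ exactly and*

$$\langle p|\rho|p\rangle\le e^{-24j/\lambda}.$$

*The points that violate Eq. (11) have area at most $7N/\sqrt\lambda$.*

The two states produce identically distributed records, so no estimator can be accurate for both. Reconstructing even half of the coherent states requires $N\ge\sqrt\lambda/14$. Random states respond in the opposite way.

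**Theorem 3 (random states).** *Fix an even $N$ and $\nu>0$. Every Floquet map has $\mathcal G\le N\nu/(1+\nu)$. For the kicked top,*

$$\lim_{\lambda\to\infty}\lim_{j\to\infty}\mathcal G=\frac{N\nu}{1+\nu},\qquad\lim_{\lambda\to0}\lim_{j\to\infty}\mathcal G=\frac{2N\nu}{2+N\nu}<2 .$$

*In the first limit, $G$ tends to the identity.*

What produces the high fidelity in Theorem 1? Noiseless linear inversion gives a coherent state the fidelity $1/d+\mathbf m^T\Gamma^{-1}\mathbf m$. This is the contribution of the measured Bloch components, on which the alignment argument of Ref. [8] rests. Since $|m_n|\le j$ and $\operatorname{Tr}J_y^2=dj(j+1)/3$, it is at most $(1+3N\|G^{-1}\|)/d$. The proofs below show that $G$ has a nonsingular large-$j$ limit both for small $\lambda>0$ and for large $\lambda$. The measured components thus contribute $O(1/j)$ in both regimes, and the rest of the fidelity must come from positivity.

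To see when positivity helps, introduce the classical record and its linear combinations,

$$\mathbf y(v)=\big(y_0(v),\dots,y_{N-1}(v)\big),\qquad f_c=c\cdot\mathbf y\quad(c\in\mathbb R^N).$$

Call $p$ a *weak round peak* of $f$ if $f$ has a global maximum at $p$ and its Hessian there is a multiple of the identity. Call it a *round peak* if, in addition, the maximum is unique and the Hessian is nonzero.

**Theorem 4 (criterion).** *Fix $\lambda$, $N$ and $p$.*

*(a) If $\mathbf y(p)$ lies in the interior of the convex hull of $\mathbf y(S^2)$, then $\mathcal F_j(p)$ is exponentially small in $j$. The state of maximum entropy with record $\mathbf m(p)$ has fidelity $O(1/j)$.*

*(b) If $p$ is a round peak of some $f_c$, then for all $j$ and all states $\rho$,*

$$1-\langle p|\rho|p\rangle\le C\left(1/j+|\mathbf m(\rho)-\mathbf m(p)|\right).$$

*(c) If $\limsup_j\mathcal F_j(p)=1$, then $p$ is a weak round peak of $f_c$ for some $c\ne0$.*

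Parts (b) and (c) differ only in the treatment of ties and flat maxima. Roundness matters because an elliptical peak selects a squeezed state.

**Proof of Theorem 4(a).** The point $\mathbf y(p)$ is interior to the hull of finitely many points $\mathbf y(q_i)$. After a small displacement we may assume that every $q_i\ne p$. By Lemma 1, for large $j$ the vector $\mathbf m(p)$ is a convex combination of the $\mathbf m(q_i)$. Equation (3) shows that the corresponding mixture has exponentially small fidelity.

For the second claim, put

$$A_c=\sum_nc_n\big(Y_n-\langle p|Y_n|p\rangle\big),\qquad Z(c)=\frac1d\operatorname{Tr}e^{A_c}.$$

Since $\mathbf y(p)$ is interior, there is $\delta>0$ such that $\max f_c-f_c(p)\ge3\delta|c|$ for all $c$. By uniform continuity and Lemma 1, for large $j$ we have $\langle v|A_c|v\rangle\ge\delta|c|$ on a cap whose area $\mu_0$ is independent of $c$ and $j$. Jensen's inequality gives

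$$Z(c)\ge\int e^{\langle v|A_c|v\rangle}d\mu\ge\mu_0e^{\delta|c|}.$$

As $Z(0)=1$, the function $Z$ has a minimizer with $|c|\le\delta^{-1}\ln(1/\mu_0)$. At the minimizer, the Gibbs state $e^{A_c}/\operatorname{Tr}e^{A_c}$ reproduces the record, so it is the state of maximum entropy. Its eigenvalues are at most $e^{2\|A_c\|}/d=O(1/j)$. ∎

**Proof of Theorem 4(b).** Let $f=f_c$, $H=\sum c_nY_n$ and $u=\sum c_nu_n$. By Lemma 2,

$$B:=\big(f(p)+u(p)/j\big)I-H=T(h)+O(j^{-2}),$$

where $h=f(p)-f+(u(p)-u)/j$. Because $p$ is a round peak, there are $a,b>0$ with

$$f(p)-f=aw+O(w^{3/2}),\qquad f(p)-f\ge bw .$$

Also $|u-u(p)|\le C\sqrt w$. Equations (5) and (6) now give

$$\Big\|\Big(B-\frac a{j+1}\Big)|p\rangle\Big\|=O(j^{-3/2}).\tag{12}$$

Next we bound $B$ on the complement of $|p\rangle$. Take $\epsilon=\min(a/8,b/2)$ and use $C\sqrt w/j\le\epsilon w+C^2/(4\epsilon j^2)$. The function $f(p)-f-\epsilon w$ is at least $3aw/4$ near $p$ and at least $bw/2$ everywhere. Hence, for some $w_0>0$,

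$$h\ge\tfrac34a\min(w,w_0)-O(j^{-2}).$$

The operator $T(\min(w,w_0))$ is diagonal with nondecreasing eigenvalues. Since $\min(w,w_0)\ge w-w^2/w_0$, its eigenvalue at $k=1$ is at least $2/(j+1)-O(j^{-2})$. With $\Pi=I-|p\rangle\langle p|$, we obtain

$$\Pi B\Pi\ge\Big(\frac{3a}{2(j+1)}-O(j^{-2})\Big)\Pi .$$

Let $B'=B-\langle p|B|p\rangle=\langle p|H|p\rangle-H$. By Eq. (12), for large $j$,

$$\Pi B'\Pi\ge\frac a{3j}\Pi,\qquad\delta:=\|\Pi B'|p\rangle\|=O(j^{-3/2}).$$

Every unit vector $\psi$ then satisfies

$$\langle\psi|B'|\psi\rangle\ge\frac a{3j}\|\Pi\psi\|^2-2\delta\|\Pi\psi\|\ge\frac a{6j}\|\Pi\psi\|^2-\frac{6j\delta^2}a .$$

Thus $\Pi\le(6j/a)B'+O(1/j)$. Taking the expectation in $\rho$,

$$1-\langle p|\rho|p\rangle\le\frac6a\,c\cdot\big(\mathbf m(p)-\mathbf m(\rho)\big)+O(1/j).$$

The finitely many small values of $j$ are covered by enlarging $C$. ∎

**Proof of Theorem 4(c).** Fix $0<\epsilon<1/2$. For infinitely many $j$, the vector $\mathbf m(p)$ lies outside the compact convex set of records of states with fidelity at most $1-\epsilon$. A separating hyperplane gives a unit vector $c^{(j)}$ such that $H=\sum c^{(j)}_nY_n$ satisfies

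$$\operatorname{Tr}(H\rho)\le\langle p|H|p\rangle\quad\text{whenever }\langle p|\rho|p\rangle\le1-\epsilon.\tag{13}$$

Pass to a subsequence along which $c^{(j)}\to c$. Taking $\rho=|v\rangle\langle v|$ with $v\neq p$, and using Lemma 1, shows that $f_c$ has a global maximum at $p$.

Let $e_1,e_2$ be an orthonormal basis of the tangent plane at $p$, and put $\zeta=v\cdot(e_1+ie_2)$. Uniformly over unit vectors $c'$,

$$f_{c'}=f_{c'}(p)+\operatorname{Re}(\alpha\zeta)-aw+\operatorname{Re}(b\zeta^2)+O(w^{3/2}),$$

where $a\in\mathbb R$ and $\alpha,b\in\mathbb C$ depend linearly on $c'$. The term linear in $\zeta$ changes $k$ by one, so it has no matrix elements between or on the states $|0\rangle$ and $|2\rangle$. Use Lemma 2, Eqs. (4)–(6) and $|\zeta|^2=4t(1-t)$. Up to errors $O(j^{-3/2})$,

$$\langle0|H|0\rangle-\langle2|H|2\rangle=\frac{2a}j,\qquad|\langle0|H|2\rangle|=\frac{4|b|\sqrt{j(2j-1)}}{(2j+2)(2j+3)}=\frac{\sqrt2\,|b|}j .$$

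Apply Eq. (13) to $\sqrt{1-\epsilon}\,|0\rangle+e^{i\vartheta}\sqrt\epsilon\,|2\rangle$, with the phase that maximizes the expectation. In the limit $j\to\infty$ we get $\sqrt{2\epsilon(1-\epsilon)}\,|b|\le a\epsilon$, so $|b|\le a\sqrt\epsilon$. Finally let $\epsilon\to0$ and take a limit of the resulting unit vectors $c$. The limiting function has a global maximum at $p$ and has $b=0$. ∎

The criterion reduces Theorem 1 to a problem about polynomials.

**Proof of Theorem 1.** Write $N=2L$ and $\mathcal V_\lambda=\operatorname{span}\{y_0,\dots,y_{N-1}\}$.

*Step 1: the span at weak kicks.* The map $\Psi=R\circ\Phi^2$ equals $\tau_\lambda$ composed with the analogous twist about the $y$ axis. It is the identity at $\lambda=0$, where its derivative in $\lambda$ is the vector field

$$\mathcal X=z\,e_z\times v+y\,e_y\times v=-x\,e_x\times v .$$

Thus $\mathcal Xx=0$ and $\mathcal X(y+iz)=-ix(y+iz)$.

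Since $\Phi$ commutes with $R$, we have $y_{2k+l}=(-1)^ky_l\circ\Psi^k$ for $l=0,1$. Define $\Delta g=(g\circ\Psi-g)/\lambda$. The functions $\Delta^ky_0$ and $\Delta^ky_1$, with $0\le k<L$, span $\mathcal V_\lambda$.

If $g$ is smooth jointly in $(\lambda,v)$, then so is $\Delta g$, with value $\mathcal Xg$ at $\lambda=0$. Our spanning functions therefore converge smoothly to $\mathcal X^ky$ and $-\mathcal X^kz$. These limits form a basis of

$$\mathcal V_*=\{g(x)\,y+h(x)\,z:\ g,h\text{ real polynomials of degree}<L\}.$$

In particular, the $y_n$ are linearly independent for small $\lambda>0$.

*Step 2: reduction to $\mathcal V_*$.* Put $\ell=y\cos\phi_0+z\sin\phi_0$ and $\ell'=z\cos\phi_0-y\sin\phi_0$. Consider the linear map that sends a function to its gradient and traceless Hessian at $p$. For $L\ge3$ it maps $\mathcal V_*$ onto $\mathbb R^4$. Indeed, $\ell'$ and $(x-\xi)\ell$ have independent gradients. The functions $(x-\xi)\ell'$ and $(x-\xi)^2\ell$ have zero gradient and independent traceless Hessians.

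Suppose $L\geq 3$ and $p$ is a round peak of $f\in\mathcal V_*$. By this surjectivity and Step 1, there are $f^\lambda\in\mathcal V_\lambda$, converging to $f$ in $C^2$, whose gradient and traceless Hessian vanish at $p$. The inequality $f(p)-f\ge bw$ persists for $f^\lambda$ with $b/2$ in place of $b$. So $p$ is a round peak of $f^\lambda$ for small $\lambda$. Theorem 4(b) and Eq. (8) then give the conclusion of (a).

Conversely, suppose $\limsup_j\mathcal F_j(p)=1$ along a sequence $\lambda\to0$. Normalize the functions supplied by Theorem 4(c) in the basis of Step 1, and take a limit. Then $p$ is a weak round peak of a nonzero $f\in\mathcal V_*$.

*Step 3: part (a).* If $\xi=0$, take $f=\ell$. Otherwise consider

$$f_*=\frac{r\ell}{1-\xi x}=1-\frac w{1-\xi x}.$$

It satisfies $f_*\le1-w/2$ and has a round peak at $p$, but it is not a polynomial. To remove its pole, let $n_0=\lceil2/r\rceil$, let $\mathsf T$ be the Chebyshev polynomial of degree $n_0$, and put

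$$Q(x)=\left(\frac{\mathsf T(x)-\mathsf T(\xi)}{\mathsf T(1/\xi)-\mathsf T(\xi)}\right)^4 .$$

We have $|\mathsf T(1/\xi)|=\cosh(n_0\operatorname{artanh}r)\ge\cosh2>3$, while $|\mathsf T|\le1$ on $[-1,1]$. Hence $0\le Q\le1$ on that interval.

Since $Q(1/\xi)=1$, the function $f=(1-Q)f_*$ equals $\ell$ times a polynomial in $x$ of degree $4n_0-1$. It belongs to $\mathcal V_*$ when $N\ge8n_0$. It agrees with $f_*$ to third order at $p$, and $f\le\max(f_*,0)\le1-w/2$. So $p$ is a round peak of $f$.

*Step 4: part (b).* Let $p$ be a weak round peak of a nonzero $f\in\mathcal V_*$. Because $f\circ R=-f$, we can normalize so that $|f|\le f(p)=1$. On the circle $x=\xi$, the function is $\cos(\phi-\phi_0)$, where $\phi$ is the angle about the $x$ axis. Its second derivative with respect to arclength at $p$ is $-1/r^2$.

On the great circle $(\cos\theta,\sin\theta\cos\phi_0,\sin\theta\sin\phi_0)$, the function has the form $S(\theta)=g(\cos\theta)\sin\theta$ with $\deg g<L$. At the angle $\theta_0$ of $p$, roundness requires

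$$S(\theta_0)=1,\qquad S'(\theta_0)=0,\qquad S''(\theta_0)=-1/r^2.\tag{14}$$

Bernstein's inequality states that a trigonometric polynomial of degree at most $L$ obeys $\sup|S'|\le L\sup|S|$. Applying it twice gives $1/r^2\le L^2$, that is, $N\ge2/r$.

*Step 5: part (c).* Now $L=3$, and we may assume $\xi\ne0$. Put $s=\xi(x-\xi)/r^2$ and $\beta=r^2/\xi^2$. Then $1-\xi x=r^2(1-s)$ and $1-x^2=r^2(1-2s-\beta s^2)$. The function

$$f=(1-s^3)f_*=(1+s+s^2)\,\ell/r$$

lies in $\mathcal V_*$ and has the same Hessian at $p$ as $f_*$. At fixed $x$ its maximum is $S=(1+s+s^2)\sqrt{1-x^2}/r$, and expansion gives

$$1-S^2=s^2\left[(\beta-2)(1+s+s^2)^2+(s+1)^2(2s^2+2s+3)\right].\tag{15}$$

If $\xi^2<1/3$, then $\beta>2$ and the bracket is positive. So $p$ is a round peak.

If $\xi^2>1/3$, then $\beta<2$. Equation (14) determines the quadratic $g$ uniquely, so any weak round peak would have this same profile $S$. The value $s=-1$ corresponds to a point with $1-x^2=r^2(3-\beta)>0$. There $S^2=3-\beta>1$, which contradicts $|S|\le1$. ∎

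For strong kicks, a change of order $1/\lambda$ in one reading changes the next twist angle by a full turn. This freedom lets us surround a typical record with records of other orbits.

**Proof of Theorem 2.** The area of $\{|x|<\delta\}$ is at most $\delta$, and $\Phi$ preserves area. This gives the bound on the exceptional set.

Let $p$ satisfy Eq. (11). Choose signs $\varepsilon\in\{\pm1\}^N$ and set

$$t_{-1}=z_0(p),\qquad t_n=y_n(p)+\varepsilon_n\frac{2\pi+4}\lambda\quad(0\le n<N).$$

Consider the box of sequences $\eta=(\eta_{-1},\dots,\eta_{N-1})$ with

$$\eta_{-1}=t_{-1},\qquad\eta_{N-1}=t_{N-1},\qquad|\eta_n-t_n|\le2\pi/\lambda\quad(0\le n\le N-2).$$

Since $z_n^2+y_n^2=1-x_n^2$ along the orbit of $p$, every such sequence satisfies

$$\sqrt{\eta_{n-1}^2+\eta_n^2}\le1-\frac{49}{2\lambda}+\frac{\sqrt2\,(4\pi+4)}\lambda<1\qquad(0\le n<N).$$

We can therefore define nonzero numbers

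$$\chi_n=-\operatorname{sgn}\big(x_0(p)\big)\sqrt{1-\eta_{n-1}^2-\eta_n^2}.$$

By Eq. (2), the unit vectors $(\chi_n,\eta_n,\eta_{n-1})$ form an orbit precisely when

$$\chi_{n+1}+i\eta_{n+1}=(\chi_n-i\eta_{n-1})\,e^{i\lambda\eta_n}\qquad(0\le n\le N-2).\tag{16}$$

The numbers $\chi_n-i\eta_{n-1}$ and $\chi_{n+1}+i\eta_{n+1}$ have the same modulus $\sqrt{1-\eta_n^2}$ and lie in the same open half-plane. The angle $\theta_n(\eta)\in(-\pi,\pi)$ from the first to the second is thus continuous on the box.

Choose integers $k_n$ with $|2\pi k_n-\lambda t_n|\le\pi$. The continuous map

$$\eta_n\longmapsto\frac{2\pi k_n+\theta_n(\eta)}\lambda\qquad(0\le n\le N-2),$$

which leaves the two end values fixed, sends the box into itself. By Brouwer's theorem it has a fixed point, and a fixed point solves Eq. (16). The initial point $q_\varepsilon$ of this orbit satisfies

$$\varepsilon_n\big(y_n(q_\varepsilon)-y_n(p)\big)\ge4/\lambda\quad(0\le n<N),\qquad|q_\varepsilon-p|\ge7/\sqrt\lambda.\tag{17}$$

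The second inequality holds because the $x$ coordinates of $p$ and $q_\varepsilon$ have opposite signs.

For $j\ge(1+\lambda)^{2N}$ and $n<N$, the error in Lemma 1 is less than $2/\lambda$. Hence $\varepsilon_n(m_n(q_\varepsilon)-m_n(p))>0$ for all $n$. The $2^N$ records $\mathbf m(q_\varepsilon)$ occupy all the open orthants around $\mathbf m(p)$. No hyperplane separates $\mathbf m(p)$ from them, so it lies in their convex hull. By Eqs. (3) and (17), the corresponding mixture has fidelity at most $e^{-49j/2\lambda}$. ∎

Equation (17) also puts $\mathbf y(p)$ in the interior of the classical hull. By Theorem 4(a), the maximum entropy estimate then fails as well, so the failure does not depend on an adversarial choice among consistent states.

The same sensitivity to the twist angle decorrelates successive readings, which benefits random states. The next proof makes the familiar random phase argument precise for a fixed number of kicks.

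**Proof of Theorem 3.** For any Floquet map, $G\ge0$ and $\operatorname{Tr}G=N$. Concavity of $\gamma\mapsto\nu\gamma/(1+\nu\gamma)$ gives the upper bound, with equality at $G=I$.

We have $d^{-1}\operatorname{Tr}(T(g)A)=\int g(v)\langle v|A|v\rangle\,d\mu$. Lemmas 1 and 2 therefore give

$$\lim_{j\to\infty}G_{nm}=3\int y_ny_m\,d\mu=3\int y_0\,y_{|n-m|}\,d\mu .$$

As $\lambda\to0$ this tends to $\cos(\pi(n-m)/2)$. That matrix has two nonzero eigenvalues, both equal to $N/2$, which gives the second limit in the theorem.

It remains to show that the correlations at nonzero lag vanish as $\lambda\to\infty$. At lag one, the correlation is $\int zy\,d\mu=0$. At lag $k+2$, invariance of $\mu$ and Eq. (2) give

$$\int y_0y_{k+2}\,d\mu=\operatorname{Im}\int A\,e^{i\lambda y_k}d\mu,\qquad A=z_0(x_k-iz_k).$$

Let $\partial=\partial_\varphi$ act on the initial point, and let $P_k$ be the orthogonal matrix of the $k$th step, so that $v_{k+1}=P_kv_k$. Then

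$$\partial v_{k+1}=\lambda(\partial y_k)\,e_z\times v_{k+1}+P_k\,\partial v_k,\qquad\partial v_0=e_z\times v_0 .$$

For $\lambda\ge1$, induction on this identity and its derivative gives

$$|\partial v_k|\le C\lambda^k,\qquad|\partial^2v_k|\le C\lambda^{2k},\qquad\omega:=\lambda^{-k}\partial y_k=x_0x_1\cdots x_k+O(1/\lambda).$$

Here the constants depend only on $k$. In particular, $\partial A$ and $\partial\omega$ are $O(\lambda^k)$.

For $0<\epsilon<1$, split the integrand using

$$1=\frac{\omega^2}{\omega^2+\epsilon^2}+\frac{\epsilon^2}{\omega^2+\epsilon^2}.$$

In the first part, write $\omega e^{i\lambda y_k}=\partial e^{i\lambda y_k}/(i\lambda^{k+1})$ and integrate by parts. The result is $O(1/\lambda\epsilon^2)$. The second part is bounded in modulus by

$$\epsilon+\mu\{|\omega|\le\sqrt\epsilon\}\le\epsilon+(k+1)\big(\sqrt\epsilon+C/\lambda\big)^{1/(k+1)},$$

because a small product $x_0\cdots x_k$ must have a small factor. Let $\lambda\to\infty$ and then $\epsilon\to0$. The correlation vanishes, so $G\to I$. ∎

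## V. Discussion

We have established the reversal reported in Ref. [8] as a theorem about the semiclassical kicked top. With $N$ readings, weak kicks reconstruct all but a fraction of order $N^{-2}$ of the coherent states. Strong kicks reconstruct a fraction of at most $7N/\sqrt\lambda$. The linear gain for random states moves in the opposite direction and reaches its largest possible value. No ergodic or random matrix hypothesis enters the proofs.

The two trends have a common origin. Chaos makes successive readings nearly independent. This spreads the Fisher information evenly, which is optimal for the linear estimation of a random state. It also enlarges the convex hull of classical records until a typical orbit can be imitated by a mixture of other orbits. Regular motion keeps the record of a wave packet on the boundary of the hull, where positivity leaves essentially one candidate.

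The results concern large spin and the two extremes of the kick strength. Theorem 2 is informative only for $\lambda>49N^2$ and within the Ehrenfest time, so it does not cover the simulated values $j=20$ and $\lambda\le7$. We have not proved monotonicity at intermediate $\lambda$, and we do not claim that the exponent in $\sqrt\lambda$ is optimal. The threshold $\lambda_0$ in Theorem 1 is not explicit, and the noise constant is not uniform as $\lambda\to0$, because the proof uses finite differences of the record. Theorem 3 concerns the initial linear gain, which is of order $N/d^2$ in fidelity. Finally, Theorem 2 does not apply to an observer who is promised that the state is coherent, since the competing state is mixed.

Theorem 4 holds at every $\lambda$. It turns the mixed phase space regime into the classical problem of locating the round peaks of $c\cdot\mathbf y$, and it would be interesting to relate these to the regular islands. Beyond the Ehrenfest time the classical hull no longer describes the set of quantum records, and the number of readings needed there remains open.
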